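\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sH}{\mathscr{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Sharp extension theorems for $q$-concave domains]
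{Direct images, Iitaka dimension, and sharp extension theorems
for $q$-concave domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a smooth $q$-concave domain in a complex manifold $X$ of dimension
$n$, and let $q\le\ell\le n-1$. We prove that all $\db_b$-closed
$(0,\ell)$-forms on $bM$ with values in a holomorphic vector bundle extend
meromorphically to $M$ as soon as $X$ carries a line bundle of Iitaka dimension
at least $n-\ell$. No curvature condition is imposed, $X$ need not be compact,
and one hypersurface carries the poles for all forms and all bundles. The earlier
theorem of Liu, Marinescu and Wang requires a compact $X$ and a semi-positive
line bundle of Iitaka dimension $n$.

We show that the bounds $n-\ell$ and $\ell\ge q$ are both optimal. For a line
bundle of smaller Iitaka dimension, we determine which forms extend: this is
decided on the general fibre of the map given by the sections.

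\bigskip
\noindent{\sc Mathematics Subject Classification 2020}: 32V25, 32F10, 32C35, 32W10.

\smallskip
\noindent{\sc Keywords}: Kohn--Rossi extension, $q$-concave domain, Iitaka
dimension, cohomology with compact supports.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Hartogs--Bochner theorem \cite{Bo43}, a CR function on the connected
boundary of a bounded domain in $\C^n$, $n\ge2$, is the boundary value of a
holomorphic function. For forms on the boundary of a domain in a complex
manifold there are obstructions. Kohn and Rossi \cite{KR65} proved that, under a
condition on the Levi form, they are finite in number.

One can try to remove the obstructions by allowing poles, that is, by multiplying
the boundary form by a holomorphic section of a line bundle. This idea is already
present in \cite{KR65}. Marinescu \cite{M97}, who acknowledges ideas of Henkin,
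found suitable sections on Moishezon manifolds by a dimension count. Liu,
Marinescu and Wang \cite{LMW25} carried out the count for $q$-concave domains by
means of holomorphic Morse inequalities, and for this they need a line bundle
which is both big and semi-positive.

In this paper we show that curvature plays no role in the problem, and we find
the exact number of sections that is needed. Instead of estimating the dimensions
of the obstruction spaces, we assemble these spaces into a coherent algebraic
sheaf on a projective space and determine where it is supported.

Throughout the introduction, $X$ is a connected complex manifold of dimension
$n\ge2$, not necessarily compact, and $1\le q\le n-1$. We fix a non-empty smooth
domain $M\Subset X$ which is \emph{Levi $q$-concave}: its Levi form has at least
$n-q$ negative eigenvalues at every boundary point. All bundles are holomorphic
and defined on $X$. Let $\mu$ be the projection onto the complex tangential part
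of a form on $bM$ (see Subsection \ref{ss:dbarb}). We say that
$\sigma\in\Omega^{0,\ell}(bM,E)$ \emph{extends} if there is
\[
S\in\Omega^{0,\ell}(\ov M,E)\quad\text{with}\quad
\db S=0\ \text{ on }M,\qquad \mu(S|_{bM})=\mu(\sigma).
\]
If $s\not\equiv0$ is a holomorphic section of a line bundle and $s\sigma$ has an
extension $S$, then $S/s$ is a meromorphic extension of $\sigma$.

\subsection{Meromorphic extension and the Iitaka dimension}

The Iitaka dimension $\kappa(L)$ of a line bundle $L$ is the largest generic rank
of a meromorphic map $[s_0:\dots:s_N]$ with $s_0,\dots,s_N\in H^0(X,L^k)$,
$k\ge1$. It is $-\infty$ if all these spaces vanish. Our main result is the
following.

\begin{thm}\label{thm:main}
Let $q\le\ell\le n-1$, and let $L$ be a line bundle on $X$ with
\begin{equation}\label{eq:kappa}
\kappa(L)\ge n-\ell .
\end{equation}
Then there are $k\ge1$ and a non-zero section $s\in H^0(X,L^k)$ with the
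following property. For every vector bundle $E$ there is $r\ge1$ such that
$s^r\sigma$ extends for every $\db_b$-closed $\sigma\in\Omega^{0,\ell}(bM,E)$.

The extension $S$ can be chosen so that $S/s^r$ is smooth in a neighborhood of
$bM$ in $\ov M$. If $X$ is compact, then $s$ can be chosen independently of $M$.
\end{thm}

In \cite[Theorem 1.12]{LMW25}, $X$ is compact and $L$ is semi-positive everywhere
and positive at some point, which forces $\kappa(L)=n$. The variant
\cite[Theorem 5.3]{LMW25} assumes that $L$ is big and has a metric that is smooth
and semi-positive on $M$. In both results the polar divisor is obtained after $E$
has been fixed. Theorem \ref{thm:main} contains both. Note that
$\kappa(L)\ge n-q$ is enough for the whole range $q\le\ell\le n-1$, and that a
pencil is enough for $\ell=n-1$.

Taking for $L$ the line bundle of a common polar divisor of the given functions,
we obtain a statement in which no line bundle appears.

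\begin{cor}\label{cor:algdim}
Let $q\le\ell\le n-1$. If $X$ carries $n-\ell$ analytically independent
meromorphic functions, then all $\db_b$-closed $(0,\ell)$-forms on $bM$ with
values in a vector bundle extend meromorphically to $M$. In particular, this
holds on every Moishezon manifold.
\end{cor}

The last assertion does not follow from \cite[Theorem 1.12]{LMW25}, since some
Moishezon manifolds have no big and nef line bundle \cite{Ko91}.

\subsection{The position of the poles}\label{ss:poles}

Let $s_0,\dots,s_N\in H^0(X,L)$ be sections, not all zero, with common zero set
$B$. Let $\Phi=[s_0:\dots:s_N]:X\setminus B\to\PP^N$, and let
$\Gamma\subset X\times\PP^N$ be the closure of the graph of $\Phi$, with its
reduced structure. For $y\in\PP^N$ we denote by $X_y$ the analytic fibre of
$\Gamma\to\PP^N$ over $y$, viewed as a complex subspace of $X$. Set
\[
Z_\ell:=\{y\in\PP^N:\ \dim(M\cap X_y)>\ell\}.
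\]
For a homogeneous polynomial $P$ of degree $k$ we write
$P(\mathbf s):=P(s_0,\dots,s_N)\in H^0(X,L^k)$. Theorem \ref{thm:main} follows
from the next result, which allows the poles to be prescribed.

\begin{thm}\label{thm:poles}
Let $q\le\ell\le n-1$.

(a) $Z_\ell$ is a closed algebraic subset of $\PP^N$ of dimension at most
$n-\ell-1$.

(b) Let $P$ be any homogeneous polynomial of positive degree that vanishes on
$Z_\ell$. For every vector bundle $E$ there is $r\ge1$ such that
$P(\mathbf s)^r\sigma$ extends for every $\db_b$-closed
$\sigma\in\Omega^{0,\ell}(bM,E)$.
\end{thm}

The proof also determines the type of growth of the obstruction spaces. For
semi-positive $L$, the Morse inequalities bound the dimensions below by $o(k^n)$;
see \cite[Corollary 4.9]{LMW25} and the heat kernel approach of Hsiao, Marinescu
and Zhu \cite{HMZ26}. When the semi-positivity comes from sections, more is true.
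We write $\sH^{p,j}$ for the spaces of $\db$-Neumann harmonic forms.

\begin{cor}\label{cor:growth}
Assume that $L$ is generated by global sections at the points of $\ov M$. Let $F$
be a vector bundle and $j\le n-q-1$. Then, for large $k$,
$\dim\sH^{0,j}(M,L^{-k}\otimes F)$ is a polynomial in $k$ of degree at most $j$.
\end{cor}

\subsection{A criterion for arbitrary line bundles}

When \eqref{eq:kappa} fails, we can still say exactly which forms extend
meromorphically. We show in Section \ref{sec:obs} that a $\db_b$-closed form
$\sigma$ of degree $\ell\ge q$ is always the tangential boundary value of a form
$\Sigma$ such that $\db\Sigma$ has compact support in $M$. The class
\[
\delta\sigma:=[\db\Sigma]\in H^{\ell+1}_c(M,E)
\]
depends only on $\sigma$, and it vanishes if and only if $\sigma$ extends.

Let $m:=\kappa(L)\ge0$. After replacing $L$ by a power, which does not affect
condition (i) below, choose $s_0,\dots,s_m\in H^0(X,L)$ such that
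$\Phi=[s_0:\dots:s_m]$ has generic rank $m$. We identify $\C^m$ with
$\{z_0\ne0\}\subset\PP^m$.

\begin{thm}\label{thm:criterion}
Let $q\le\ell\le n-1$ and let $\sigma\in\Omega^{0,\ell}(bM,E)$ be $\db_b$-closed.
For $y\in\C^m$ consider the condition
\begin{equation}\label{eq:fibre}
(s_0^r\,\delta\sigma)|_{X_y}=0\ \text{ in }\
H_c^{\ell+1}(M\cap X_y,L^r\otimes E)\quad\text{for some }r\ge0 .
\end{equation}
The following are equivalent.
\begin{itemize}
\item[(i)] $t\sigma$ extends for some $k\ge1$ and some non-zero $t\in H^0(X,L^k)$.
\item[(ii)] \eqref{eq:fibre} holds for almost every $y\in\C^m$.
\item[(iii)] \eqref{eq:fibre} holds for all $y$ in a set which is not of measure zero.
\end{itemize}
Suppose moreover that $s_0,\dots,s_m$ have no common zero on $\ov M$. Then for
almost every $y$ the fibre $X_y$ is smooth near $\ov M$ and transversal to $bM$,
and \eqref{eq:fibre} holds if and only if the restriction of $\sigma$ to
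$bM\cap X_y$ extends to $M\cap X_y$.
\end{thm}

Thus, in the absence of base points, $\sigma$ extends meromorphically if and only
if its restriction to the general fibre extends without poles.

\subsection{Sharpness}

It is natural to ask whether Theorem \ref{thm:main} holds with fewer sections, in
lower degrees, or under the condition $Z(n-\ell-1)$ of Kohn and Rossi instead of
concavity. The answer to all three questions is negative.

\begin{thm}\label{thm:sharp}
In each of the following situations there are a line bundle $E$ and a
$\db_b$-closed form $\sigma\in\Omega^{0,\ell}(bM,E)$ such that $s\sigma$ does not
extend for any non-zero section $s$ of any line bundle on $X$.

(a) For any $1\le\ell\le n-1$: a suitable Levi $1$-concave domain $M$ in a
suitable compact K\"ahler manifold $X$ of dimension $n$ that carries a
semi-positive line bundle of Iitaka dimension $n-\ell-1$.

(b) For any $0\le\ell<q\le n-1$: a suitable Levi $q$-concave domain $M$ in
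$X=\PP^n$.

(c) For any $\ell\ge1$ and $n\ge2\ell+3$: a suitable domain $M$ in $X=\PP^n$
satisfying $Z(n-\ell-1)$.
\end{thm}

A Levi $1$-concave domain is Levi $q$-concave for every $q$. Hence
\eqref{eq:kappa} is optimal for every triple $q\le\ell<n$.

\subsection{Organization of the paper}

Section \ref{sec:prelim} states the classical results that we use. In Section
\ref{sec:obs} we construct the class $\delta\sigma$. Section \ref{sec:direct}
contains a direct image theorem and a base change result for cohomology with
compact supports. We deduce the extension theorems in Section \ref{sec:proofs},
and we construct the examples of Theorem \ref{thm:sharp} in Section
\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

By a smooth domain we mean an open set $M=\{\varrho<0\}\Subset X$, where
$\varrho$ is smooth and $d\varrho\neq0$ on $bM$. We allow $M$ to be disconnected
and $bM$ to be empty. The connectedness of $X$ is not used before Section
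\ref{sec:proofs}. We identify vector bundles with their sheaves of holomorphic
sections, and $H^i_c$ denotes cohomology with compact supports.

\subsection{Concavity and finiteness theorems}

Let $M$ be Levi $q$-concave. After replacing $\varrho$ by $1-e^{-C\varrho}$ with
$C$ large, its complex Hessian has at least $n-q+1$ negative eigenvalues near
$bM$. Let $M_c$, for $|c|$ small, be the set $\{\varrho<c\}$ taken in a fixed
small neighborhood of $\ov M$. Then $M_c$ is a $q$-concave manifold in the sense
of Andreotti and Grauert. In the next statement all indices are written in this
convention.

\begin{thm}\label{thm:finite}
Let $M$ be Levi $q$-concave. Let $F$ be a vector bundle and $\cF$ a coherent
sheaf on a neighborhood of $\ov M$.

(a) \textup{(Andreotti--Grauert \cite{AG62}; see also \cite{HL88})} For
$j\le n-q-1$ the space $H^j(M,F)$ is finite dimensional, and the restriction
$H^j(M_c,F)\to H^j(M,F)$ is bijective for small $c>0$.

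(b) \textup{(Andreotti--Vesentini \cite{AV65}; see also \cite{HL88})} The space
$H^{n-q}(M,F)$ is Hausdorff.

(c) \textup{(Andreotti--Kas \cite{AK73}, Ramis \cite{Ra73})} For $i\ge q+1$ the
space $H^i_c(M,\cF)$ is finite dimensional.
\end{thm}

By (a), (b) and Serre duality \cite{Se55}, the pairing
\begin{equation}\label{eq:serre}
H^i_c(M,E)\times H^{n,n-i}(M,E^*)\longrightarrow\C,\qquad
([\beta],[\theta])\longmapsto\int_M\beta\wedge\theta ,
\end{equation}
is perfect for $i\ge q+1$.

\begin{rem}
In contrast with the finiteness theorem for $H^j(M,\cF)$, part (c) has no
hypothesis on the depth of $\cF$. This is what will allow us to handle base
points. When $X$ is compact and $\cF$ is defined on $X$, (c) follows from the
exact sequence
$H^{i-1}(X\setminus M,\cF)\to H^i_c(M,\cF)\to H^i(X,\cF)$. Indeed, $X\setminus M$
is the intersection of the $q$-convex sets $X\setminus\ov M_c$, $c<0$, whose
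cohomology in degrees $\ge q$ is finite dimensional and independent of $c$ by
\cite{AG62}.
\end{rem}

\subsection{The \texorpdfstring{$\db$}{dbar}-Neumann problem}

The domain $M$ satisfies $Z(j)$ if at each boundary point its Levi form has at
least $n-j$ positive or at least $j+1$ negative eigenvalues. A Levi $q$-concave
domain satisfies $Z(j)$ for $0\le j\le n-q-1$. Fix Hermitian metrics on $X$ and
on a vector bundle $F$.

\begin{thm}\label{thm:neumann}
Assume that $M$ satisfies $Z(j)$.

(a) \textup{(Kohn; see \cite{FK72,KR65})} The harmonic space $\sH^{p,j}(M,F)$ is
a finite dimensional subspace of $\Omega^{p,j}(\ov M,F)$. Let $H$ be the
orthogonal projection onto it. The Neumann operator $\cN$ preserves
$\Omega^{p,j}(\ov M,F)$, and on this space there is an orthogonal decomposition
\[
f=\db\,\db^*\cN f+\db^*\db\,\cN f+Hf,\qquad\text{with }\
\cN f,\ \db\cN f\in\Dom\db^* .
\]

(b) \textup{(H\"ormander \cite[\S3.4]{H65}; see also Gong \cite{Go25})} If
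$f\in\Omega^{p,j}(\ov M,F)$ is $\db$-exact on the open set $M$, then $f=\db u$
with $u\in L^2_{p,j-1}(M,F)$.
\end{thm}

\subsection{The \texorpdfstring{$\db_b$}{dbarb} operator}\label{ss:dbarb}

We follow the conventions of \cite{KR65,LMW25}. The space $\Omega^{0,\ell}(bM,E)$
consists of the values along $bM$ of smooth $E$-valued $(0,\ell)$-forms on $X$.
The map $\mu$ is the pointwise orthogonal projection whose kernel consists of the
forms $\db\varrho\wedge\psi$. One sets $\db_b\sigma=\mu((\db\sigma')|_{bM})$,
where $\sigma'$ is any smooth form with $\sigma'|_{bM}=\sigma$.

Let $u\in\Omega^{0,\ell}(\ov M,E)$, and let
$\theta\in\Omega^{n,n-\ell-1}(\ov M,E^*)$ be $\db$-closed. Stokes' formula gives
\begin{equation}\label{eq:stokes}
\int_M\db u\wedge\theta=\int_{bM}u\wedge\theta .
\end{equation}
The right-hand side depends only on $\mu(u|_{bM})$, because
$\db\varrho\wedge\psi\wedge\theta=d\varrho\wedge\psi\wedge\theta$.

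\subsection{Coherent sheaves}

Let $R=\bigoplus_kR_k=\C[z_0,\dots,z_N]$, and let $p:X\times\PP^N\to X$ be the
projection. We write $\cG(k)$ for the twist of $\cG$ by $\cO_{\PP^N}(k)$.

\begin{thm}\label{thm:sheaves}
(a) \textup{(Reiffen \cite{Re66})} If $\cF$ is a coherent sheaf on a complex
space $Y$, then $H^i_c(Y,\cF)=0$ for $i>\dim\supp\cF$.

(b) \textup{(Grauert--Remmert \cite{GR58})} Let $U'\Subset U\subset X$ be open
and let $\cG$ be coherent on $U\times\PP^N$. The sheaves $p_*\cG(k)$ are
coherent. Over $U'$ and for large $k$, the higher direct images of $\cG(k)$
vanish and $p^*p_*\cG(k)\to\cG(k)$ is onto. If $\cF$ is coherent on $U$ and
$k\ge0$, then $p_*((p^*\cF)(k))=\cF\otimes_\C R_k$ and the higher direct images
vanish.

(c) \textup{(Frisch \cite{Fr67})} If $Y\to\PP^N$ is a holomorphic map from a
second countable complex space and $\cG$ is coherent on $Y$, then for almost
every $y\in\PP^N$ the sheaf $\cG$ is flat over $\PP^N$ at all points above $y$.
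\end{thm}

We also use the following consequence of Sard's theorem, obtained by stratifying
the source. If $Y$ is a second countable complex space of dimension at most $n$
and $Y'$ is a complex manifold of dimension $e$, then
\begin{equation}\label{eq:sard}
\text{almost every non-empty fibre of a holomorphic map $Y\to Y'$ has dimension
$\le n-e$.}
\end{equation}

\section{The obstruction class}\label{sec:obs}

In this section $M$ is Levi $q$-concave and $q\le\ell\le n-1$. Put $j=n-\ell-1$
and $\sH=\sH^{n,j}(M,E^*)$, so that $Z(j)$ holds. We move the Kohn--Rossi
obstruction from the boundary into the interior of $M$, where sheaf theory
applies to it. One-sided extension results of this kind go back to Andreotti and
Hill \cite{AH72}.

\begin{lemma}\label{lem:pairing}
The pairing $H_c^{\ell+1}(M,E)\times\sH\to\C$,
$([\beta],\theta)\mapsto\int_M\beta\wedge\theta$, is perfect.
\end{lemma}

\begin{proof}
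By \eqref{eq:serre} it suffices to show that $\sH\to H^{n,j}(M,E^*)$ is
bijective. By Theorem \ref{thm:finite}(a), every class is represented by a closed
form $\theta$ that is smooth on $\ov M$. By Theorem \ref{thm:neumann}(a),
$\theta=H\theta+\db\,\db^*\cN\theta$. Hence the map is onto. If $\theta\in\sH$ is
exact on $M$, then $\theta=\db u$ with $u\in L^2$ by Theorem
\ref{thm:neumann}(b). Thus $\|\theta\|^2=\langle u,\db^*\theta\rangle=0$.
\end{proof}

\begin{defn}
For a $\db_b$-closed $\sigma\in\Omega^{0,\ell}(bM,E)$, let
$\delta\sigma\in H^{\ell+1}_c(M,E)$ be the unique class whose pairing with every
$\theta\in\sH$ is $\int_{bM}\sigma\wedge\theta$.
\end{defn}

\begin{prop}\label{prop:obs}
Let $\sigma\in\Omega^{0,\ell}(bM,E)$ be $\db_b$-closed.

(a) A smooth $\db$-closed form $\beta$ with compact support in $M$ represents
$\delta\sigma$ if and only if $\beta=\db\Sigma$ for some
$\Sigma\in\Omega^{0,\ell}(\ov M,E)$ with $\mu(\Sigma|_{bM})=\mu(\sigma)$. In
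particular, $\sigma$ extends if and only if $\delta\sigma=0$.

(b) If $s$ is a holomorphic section of a line bundle, then
$\delta(s\sigma)=s\,\delta\sigma$. If this class vanishes, then $s\sigma$ has an
extension which equals $s\Sigma$ near $bM$, with $\Sigma$ as in (a).

(c) Let $X'$ be a closed complex submanifold of a neighborhood of $\ov M$, of
pure dimension $n'\ge\ell+1$ and transversal to $bM$. Then $M'=M\cap X'$ is Levi
$q$-concave in $X'$, and $\delta(\sigma|_{bM'})=(\delta\sigma)|_{M'}$.
\end{prop}

\begin{proof}
(a) The `if' part is \eqref{eq:stokes}. For the converse we use the argument of
Kohn and Rossi. Let $\beta$ represent $\delta\sigma$, let $\sigma'$ be smooth
with $\sigma'|_{bM}=\sigma$, and put $\alpha=\db\sigma'-\beta$. Then
\[
\db\alpha=0,\qquad \mu(\alpha|_{bM})=0,\qquad
\int_M\alpha\wedge\theta=0\quad\text{for all }\theta\in\sH .
\]
Let $\#$ be the conjugate linear Hodge operator from $E$-valued $(0,i)$-forms to
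$E^*$-valued $(n,n-i)$-forms. For $v$ smooth on $\ov M$, we have
$\#v\in\Dom\db^*$ if and only if $\mu(v|_{bM})=0$, and then
$\db^*\#v=\pm\#\db v$. Hence $f=\#\alpha$ is orthogonal to the range of $\db$ and
to $\sH$. By Theorem \ref{thm:neumann}(a), $f=\db^*g$, where $g=\db\cN f$ is
smooth on $\ov M$ and lies in $\Dom\db^*$. With the appropriate sign,
$u=\pm\#^{-1}g$ satisfies $\db u=\alpha$ and $\mu(u|_{bM})=0$. Take
$\Sigma=\sigma'-u$.

(b) The form $s\Sigma$ has tangential boundary value $\mu(s\sigma)$, and
$\db(s\Sigma)=s\beta$. So the first claim follows from (a). If $s\beta=\db v$
with $v$ compactly supported in $M$, then $s\Sigma-v$ is the required extension.

(c) By transversality, $\varrho|_{X'}$ is a defining function of $M'$, and
$T^{(1,0)}bM'$ has codimension $n-n'$ in $T^{(1,0)}bM$. The Levi form therefore
keeps at least $n'-q$ negative eigenvalues. Along $bM$ we have
$\Sigma-\sigma=\db\varrho\wedge\psi$, and this relation pulls back to $X'$. Now
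apply (a) on $M'$ to the pull-back of $\Sigma$.
\end{proof}

\section{A direct image theorem for \texorpdfstring{$q$}{q}-concave domains}
\label{sec:direct}

Let $M$ be Levi $q$-concave. In this section a \emph{sheaf} is a coherent
analytic sheaf on $U\times\PP^N$, where $U$ is a neighborhood of $\ov M$ that we
may shrink. For a sheaf $\cG$ consider the graded $R$-module
\[
H^i_*(\cG):=\bigoplus_{k\ge0}H^i_c\big(M\times\PP^N,\cG(k)\big),
\]
and let $\cD^i(\cG)$ be the associated quasi-coherent algebraic sheaf on $\PP^N$.
Short exact sequences of sheaves give long exact sequences of the $\cD^i$. We
have $\cD^i(\cG(a))=\cD^i(\cG)(a)$, compatibly with multiplication by homogeneous
polynomials. Moreover $\cD^i=0$ for $i>n+N$, by Theorem \ref{thm:sheaves}(a).

The sheaves $\cD^i(\cG)$ are algebraic counterparts of the direct images under
concave maps studied by Siu \cite{Si70} and by Ramis and Ruget \cite{RR74}. The
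proofs below adapt the descending inductions of Serre and Grothendieck for
projective morphisms; compare \cite[III.5, III.11, III.12]{Ha77}. The point is
that these inductions only use higher degrees, so they remain valid in the range
$i\ge q+1$.

\subsection{Coherence}

\begin{thm}\label{thm:coherent}
For $i\ge q+1$ and every sheaf $\cG$, the module $H^i_*(\cG)_{\ge k_0}$ is
finitely generated for large $k_0$. In particular, $\cD^i(\cG)$ is coherent.
\end{thm}

\begin{proof}
We use descending induction on $i$, for all sheaves at once. The claim is trivial
for $i>n+N$. By Theorem \ref{thm:sheaves}(b), after shrinking $U$ there is an
exact sequence
\[
0\longrightarrow\cK\longrightarrow(p^*\cF)(-a)\longrightarrow\cG\longrightarrow0,
\qquad \cF=p_*\cG(a),\quad a\ge0 .
\]
The same theorem and the Leray spectral sequence of the proper map $p$ give
\[
H^i_*\big((p^*\cF)(-a)\big)_{\ge a}=H^i_c(M,\cF)\otimes_\C R(-a).
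\]
This module is finitely generated by Theorem \ref{thm:finite}(c). The module
$H_*^{i+1}(\cK)$ is finitely generated in large degrees by induction. Since $R$
is Noetherian, the exact sequence
$H^i_*((p^*\cF)(-a))\to H^i_*(\cG)\to H^{i+1}_*(\cK)$ proves the claim.
\end{proof}

\subsection{Support and base change}

Fix $y\in\PP^N$ and linear forms $l_1,\dots,l_N$ that generate its homogeneous
ideal. We trivialize $\cO_{\PP^N}(1)$ near $y$ by a coordinate that does not
vanish at $y$. Let $\cG|_y=\cG/(l_1,\dots,l_N)\cG$ be the restriction of $\cG$ to
$U\times\{y\}\simeq U$, and put
\[
d_y(\cG):=\dim\big(\supp\cG\cap(M\times\{y\})\big),\qquad \dim\varnothing=-1 .
\]
The module $H^i_*(\cG|_y)$ is $H^i_c(M,\cG|_y)\otimes_\C R/(l_1,\dots,l_N)$, so
the stalk $\cD^i(\cG|_y)_y$ is $H^i_c(M,\cG|_y)$. Restriction therefore defines a
base change map
\[
b^i_y:\ \cD^i(\cG)_y/(l_1,\dots,l_N)\cD^i(\cG)_y\longrightarrow H^i_c(M,\cG|_y).
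\]

\begin{prop}\label{prop:base}
Let $\cG$ be a sheaf and let $i\ge q+1$.

(a) If $i\ge d_y(\cG)$, then $b^i_y$ is bijective.

(b) If $i>d_y(\cG)$, then $\cD^i(\cG)_y=0$.

(c) If $\cG$ is flat over $\PP^N$ at the points of $M\times\{y\}$, and
$\cD^\nu(\cG)_y$ is free for all $\nu\ge q+1$, then $b^i_y$ is bijective.
\end{prop}

\begin{proof}
Fix $d$ and consider the class of sheaves with $d_y\le d$. It is closed under
subsheaves, quotients, twists and finite direct sums. We prove (a) and (b) for
this class by descending induction on $i\ge\max\{q+1,d\}$. By the induction
hypothesis, or trivially if $i\ge n+N$, the functor $\cD^{i+1}(\cdot)_y$ vanishes
on the class. Hence $\cD^i(\cdot)_y$ is right exact on it. Applying it to
\[
\cG(-1)^{\oplus N}\xrightarrow{\ (l_1,\dots,l_N)\ }\cG\longrightarrow\cG|_y
\longrightarrow0
\]
gives (a). If $i>d$, then $H^i_c(M,\cG|_y)=0$ by Theorem \ref{thm:sheaves}(a).
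Since $\cD^i(\cG)_y$ is finitely generated by Theorem \ref{thm:coherent},
Nakayama's lemma gives (b).

(c) Put $\cG_a=\cG/(l_1,\dots,l_a)\cG$, and let $\cK_a$ be the kernel of
$l_a:\cG_{a-1}(-1)\to\cG_{a-1}$. By flatness, $d_y(\cK_a)=-1$. By (b),
$\cD^\nu(\cK_a)_y=0$ for all $\nu\ge q+1$. For these $\nu$ we thus have exact
sequences
\[
\cD^\nu(\cG_{a-1})_y\xrightarrow{\,l_a\,}\cD^\nu(\cG_{a-1})_y\to\cD^\nu(\cG_a)_y
\to\cD^{\nu+1}(\cG_{a-1})_y\xrightarrow{\,l_a\,}\cD^{\nu+1}(\cG_{a-1})_y .
\]
We claim that $\cD^\nu(\cG_a)_y=\cD^\nu(\cG)_y/(l_1,\dots,l_a)\cD^\nu(\cG)_y$ for
all $\nu\ge q+1$. If this holds for $a-1$, the last arrow is injective, because
$l_1,\dots,l_N$ is a regular sequence on the free module $\cD^{\nu+1}(\cG)_y$. So
the claim holds for $a$. The case $a=N$ is (c).
\end{proof}

\section{Meromorphic extension}\label{sec:proofs}

We keep the notation of Subsection \ref{ss:poles}. The set $\Gamma$ is an
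irreducible analytic set of dimension $n$, and $p:\Gamma\to X$ is a proper
modification. On $\Gamma$ we have
\begin{equation}\label{eq:graph}
z_as_b=z_bs_a,\qquad 0\le a,b\le N,
\end{equation}
since these identities hold on a dense open subset and $\Gamma$ is reduced. For a
vector bundle $E$ put $E_\Gamma=p^*E\otimes\cO_\Gamma$, a sheaf on
$X\times\PP^N$. Then
\[
E_\Gamma|_y=E\otimes\cO_{X_y},\qquad d_y(E_\Gamma)=\dim(M\cap X_y).
\]
A class $\gamma\in H^i_c(M,E)$ pulls back to an element $\widehat\gamma$ of degree
zero in $H^i_*(E_\Gamma)$, and so defines a global section of $\cD^i(E_\Gamma)$.
The map $b_y^i$ sends the value of this section at $y$ to $\gamma|_{X_y}$.

\subsection{Annihilating a cohomology class}

\begin{lemma}\label{lem:kill}
Let $\gamma\in H^i_c(M,E)$, and let $P$ be a homogeneous polynomial of positive
degree. If the section of $\cD^i(E_\Gamma)$ defined by $\widehat\gamma$ vanishes
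on $\{P\ne0\}$, then $P(\mathbf s)^r\gamma=0$ for all large $r$.
\end{lemma}

\begin{proof}
The hypothesis says that $\widehat\gamma$ is zero in the localization of
$H^i_*(E_\Gamma)$ at $P$. Hence $P^r\widehat\gamma=0$ for large $r$.

By \eqref{eq:graph} there is a morphism $\cO_\Gamma(1)\to L_\Gamma$ that sends
$z_a$ to $s_a$. By Riemann's extension theorem, $p_*\cO_\Gamma=\cO_X$. We obtain
morphisms
\[
\lambda_k:\ p_*E_\Gamma(k)\longrightarrow L^k\otimes E,\qquad
\lambda_k(Q\,e)=Q(\mathbf s)\,e\quad(Q\in R_k,\ e\in E).
\]
For large $k$, the higher direct images of $E_\Gamma(k)$ vanish over $M$, so that
\[
H^i_c\big(M\times\PP^N,E_\Gamma(k)\big)=H^i_c\big(M,p_*E_\Gamma(k)\big).
\]
Under this identification, $Q\widehat\gamma$ is the image of $\gamma$ under the
sheaf map $e\mapsto Qe$. Therefore $\lambda_k$ sends $Q\widehat\gamma$ to
$Q(\mathbf s)\gamma$. Take $Q=P^r$ with $r$ large.
\end{proof}

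\subsection{Position of the poles; Proofs of Theorems \ref{thm:poles} and
\ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
Since $\ell\ge q$, Proposition \ref{prop:base}(b) shows that for every vector
bundle $E$,
\begin{equation}\label{eq:supp}
\supp\cD^i(E_\Gamma)\subset Z_\ell\qquad\text{for }i\ge\ell+1 .
\end{equation}

(b) By \eqref{eq:supp}, the sheaf $\cD^{\ell+1}(E_\Gamma)$ vanishes on
$\{P\neq0\}$. Apply Lemma \ref{lem:kill} to a basis of the finite dimensional
space $H^{\ell+1}_c(M,E)$. We find $r$ with
\begin{equation}\label{eq:ann}
P(\mathbf s)^r\cdot H^{\ell+1}_c(M,E)=0 .
\end{equation}
By Proposition \ref{prop:obs}(b), $P(\mathbf s)^r\sigma$ extends for every
$\db_b$-closed $\sigma$.

(a) Let $\Lambda^d$ be the bundle of holomorphic $d$-forms on $X$. We claim that
\begin{equation}\label{eq:Z}
Z_\ell=\bigcup_{d=\ell+1}^n\supp\cD^d(\Lambda^d_\Gamma).
\end{equation}
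One inclusion is \eqref{eq:supp}. For the other, let $y\in Z_\ell$ and
$d=\dim(M\cap X_y)$. By Proposition \ref{prop:base}(a), it suffices to show that
$H^d_c(M,\Lambda^d\otimes\cO_{X_y})\neq0$.

Let $C$ be a $d$-dimensional irreducible component of $M\cap X_y$, with its
reduced structure, and let $\widetilde C\to C$ be a resolution of singularities.
Pull-back and integration give a linear form
\[
\tau:\ H^d_c(M,\Lambda^d\otimes\cO_{X_y})\longrightarrow
H^d_c(\widetilde C,K_{\widetilde C})\longrightarrow\C .
\]
Choose an open set $W\subset M$ such that $W\cap X_y$ equals $W\cap C$ as a set,
and is a non-empty manifold over which the resolution is an isomorphism. On $W$
the map $\Lambda^d\otimes\cO_{X_y}\to K_{W\cap C}$ is onto, and its kernel has
support of dimension at most $d$. By Theorem \ref{thm:sheaves}(a), the map
\[
H^d_c(W,\Lambda^d\otimes\cO_{X_y})\longrightarrow H^d_c(W\cap C,K_{W\cap C})
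\]
is onto. Lift the class of a compactly supported $(d,d)$-form of integral $1$,
and extend the lift by zero to $M$. On the resulting class $\tau$ takes the value
$1$. This proves \eqref{eq:Z}, and Theorem \ref{thm:coherent} now shows that
$Z_\ell$ is closed and algebraic.

Let $Z'$ be an irreducible component of $Z_\ell$, of dimension $e$. Apply
\eqref{eq:sard} to the part of $\Gamma$ that lies over the regular locus of $Z'$.
All its fibres have dimension at least $\ell+1$, so $\ell+1\le n-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After replacing $L$ by a power, choose $s_0,\dots,s_N\in H^0(X,L)$ such that
$\Phi$ has generic rank at least $n-\ell$. By Theorem \ref{thm:poles}(a), there
is $x\in X\setminus B$ with $\Phi(x)\notin Z_\ell$. Choose a homogeneous
polynomial $P$ of positive degree which vanishes on $Z_\ell$ but not at
$\Phi(x)$. The section $s=P(\mathbf s)$ is non-zero and does not depend on $E$.
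It has the required property by Theorem \ref{thm:poles}(b). By \eqref{eq:ann} and
Proposition \ref{prop:obs}(b), we can take $S=s^r\Sigma$ near $bM$, with $\Sigma$
smooth.

If $X$ is compact, then $X$ itself is a Levi $q$-concave domain with empty
boundary. Its set $Z_\ell$ contains the corresponding set for every $M$, and we
choose $P$ for this larger set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Choose $s_0,\dots,s_N$ without common zero on $\ov M$, and put
$E=K_X\otimes F^*$. Near $\ov M$, the map $p$ identifies $\Gamma$ with $X$ and
$\cO_\Gamma(1)$ with $L$. So the part of degree $k$ of $H^{n-j}_*(E_\Gamma)$ is
$H^{n-j}_c(M,L^k\otimes E)$. By Lemma \ref{lem:pairing}, it has the same
dimension as $\sH^{0,j}(M,L^{-k}\otimes F)$. By Theorem \ref{thm:coherent}, this
dimension is given for large $k$ by the Hilbert polynomial of
$\cD^{n-j}(E_\Gamma)$. Its degree is at most $\dim Z_{n-j-1}\le j$, by
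\eqref{eq:supp} and Theorem \ref{thm:poles}(a).
\end{proof}

\subsection{The fibrewise criterion; Proof of Theorem \ref{thm:criterion}}

Here $N=m=\kappa(L)$. Since $\Phi$ has generic rank $m$, we have
$P(\mathbf s)\not\equiv0$ for every non-zero homogeneous polynomial $P$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(i)$\Rightarrow$(ii). If $n-m\le\ell$, then $\dim X_y\le\ell$ for almost every
$y$ by \eqref{eq:sard}, and the group in \eqref{eq:fibre} vanishes. So assume
that $n-m-1\ge\ell$.

We first show that $t$ divides a non-zero polynomial in $s_0,\dots,s_m$. Consider
the sections $w_a=s_0^{k-1}s_a$, $0\le a\le m$, and $w_{m+1}=t$ of $L^k$. The map
$[w_0:\dots:w_{m+1}]$ has generic rank at most $\kappa(L)=m$. Outside the base
locus its fibres therefore have dimension at least $n-m$ at each point. Hence it
sends the points of $M$ at which it is defined into its own set
$Z_{n-m-1}\subset\PP^{m+1}$. By Theorem \ref{thm:poles}(a), this set is algebraic
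of dimension at most $m$. So there is a homogeneous polynomial $Q\ne0$ with
$Q(w_0,\dots,w_{m+1})=0$ on $M$, and hence on $X$.

Since $t\not\equiv0$, we may assume that $Q$ is not divisible by the last
variable. Then $Q(w_0,\dots,w_m,0)=t't$ for a holomorphic section $t'$. The
left-hand side is $P(\mathbf s)$ for a non-zero homogeneous polynomial $P$.

By Proposition \ref{prop:obs}, $t\,\delta\sigma=0$, and so
$P(\mathbf s)\,\delta\sigma=0$. By \eqref{eq:graph}, we have
$P(\mathbf s)=P(1,y)\,s_0^{\deg P}$ on $X_y$. Thus \eqref{eq:fibre} holds
whenever $P(1,y)\ne0$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). A countable union of null sets is null. So there is a
single $r$ for which \eqref{eq:fibre} holds on a set $T\subset\C^m$ that is not
null. Put
\[
E'=L^r\otimes E,\qquad \gamma=s_0^r\,\delta\sigma\in H^{\ell+1}_c(M,E').
\]
By Theorem \ref{thm:coherent}, there is a non-empty Zariski open set
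$V\subset\PP^m$ on which all the sheaves $\cD^\nu(E'_\Gamma)$, $\nu\ge q+1$, are
locally free. By Theorem \ref{thm:sheaves}(c) and Proposition \ref{prop:base}(c),
the map $b_y^{\ell+1}$ is bijective for almost every $y\in V$. Hence the section
$\widehat\gamma$ of $\cD^{\ell+1}(E'_\Gamma)$ has value zero at almost every
point of $T\cap V$. These points are Zariski dense, so $\widehat\gamma$ vanishes
on $V$.

Choose a homogeneous $P\ne0$ of positive degree with $\{P\neq0\}\subset V$. By
Lemma \ref{lem:kill}, $P(\mathbf s)^{r'}\gamma=0$ for some $r'\ge1$. By
Proposition \ref{prop:obs}(b), (i) holds with $t=P(\mathbf s)^{r'}s_0^r$.

Finally, suppose that $B\cap\ov M=\varnothing$. Near $\ov M$ we then have
$X_y=\Phi^{-1}(y)$. By Sard's theorem, almost every $y$ is a regular value of
both $\Phi$ and $\Phi|_{bM}$. For such $y$, the fibre $X_y$ is smooth of
dimension $n-m$ near $\ov M$ and transversal to $bM$, and $s_0$ has no zero on
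$\ov M\cap X_y$. So \eqref{eq:fibre} means that $(\delta\sigma)|_{X_y}=0$. If
$n-m\ge\ell+1$, the last assertion follows from Proposition \ref{prop:obs}(a) and
(c). If $n-m\le\ell$, both conditions hold trivially, because the cohomology
group vanishes and $bM\cap X_y$ carries no non-zero tangential $(0,\ell)$-form.
\end{proof}

\section{Counterexamples; Proof of Theorem \ref{thm:sharp}}\label{sec:examples}

\subsection{The bound on the Iitaka dimension}

We place a Bochner--Martinelli kernel on each fibre of a family of tori without
divisors. A blow-up makes the boundary strictly pseudoconcave.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Put $d=\ell+1\ge2$ and $m=n-d\ge0$. Let $T$ be a very general complex torus of
dimension $d$. Its N\'eron--Severi group is zero, so it contains no hypersurface.
After rescaling the lattice, the linear coordinates $t=(t_1,\dots,t_d)$ identify
the unit ball of $\C^d$ with a neighborhood of $0\in T$.

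Let $h\in H^0(\PP^m,\cO(1))$ be the first homogeneous coordinate. Its
Fubini--Study norm is at most $1$. Let $X$ be the blow-up of $\PP^m\times T$ along
$\{h=0\}\times\{0\}$, so that $X=T$ if $m=0$. Let $\pi:X\to\PP^m$ be the
projection. Then $X$ is compact K\"ahler, and $\pi^{-1}(x)=T$ if $h(x)\ne0$.
Meromorphic functions on $T$ are constant. Hence the semi-positive bundle
$\pi^*\cO(1)$ has Iitaka dimension $m=n-\ell-1$, and this is also the algebraic
dimension of $X$.

The standard chart $t=h(x)v$ of the blow-up identifies the ball bundle
\[
\{(x,v)\in\cO_{\PP^m}(-1)^{\oplus d}:\ |v|<1\}
\]
with an open subset of $X$. Put $M=X\setminus\{|v|\le1/2\}$. In an affine chart
of $\PP^m$, write $v=\xi\,e$ with $\xi\in\C^d$, where $e$ is the standard frame
of $\cO(-1)$. Then $|v|^2=(1+|x|^2)|\xi|^2$ is the squared norm of the map
$(x,\xi)\mapsto(\xi,x\otimes\xi)$, which is an immersion where $\xi\ne0$. So
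$|v|^2$ is strictly plurisubharmonic there, and $M$ is Levi $1$-concave.

Let $E=\pi^*\cO(d)$. On $\{0<|v|<1\}$ set
\[
\sigma=|\xi|^{-2d}\sum_{a=1}^d(-1)^{a-1}\,\ov\xi_a\,
d\ov\xi_1\wedge\dots\wedge\widehat{d\ov\xi_a}\wedge\dots\wedge d\ov\xi_d
\ \otimes\ e^{-d}.
\]
If $\xi$ is replaced by $g\xi$ and $e$ by $g^{-1}e$, with $g$ holomorphic in $x$
and nowhere zero, then the terms containing $d\ov g$ cancel and the scalar form
is multiplied by $g^{-d}$. So $\sigma$ is a well defined $E$-valued
$(0,\ell)$-form. It is $\db$-closed, being locally a constant multiple of the
Bochner--Martinelli form in $\xi$. We restrict it to $bM$.

Suppose that $s\sigma$ has an extension $S$, where $s$ is a non-zero section of a
line bundle on $X$. Choose $x$ with $h(x)\neq0$ such that $s$ does not vanish
identically on $\pi^{-1}(x)=T$. As $T$ contains no hypersurface, $s$ has no zero
on this fibre. The intersection of $M$ with the fibre is the complement of a
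closed ball $\ov\Delta$ centred at $0$. The bundle $E$ is trivial on the fibre,
and $S/s$ restricts to a $\db$-closed form on $T\setminus\Delta$ with the same
tangential boundary value as $\sigma$. By \eqref{eq:stokes},
\[
\int_{b\Delta}\sigma\wedge dt_1\wedge\dots\wedge dt_d=0 .
\]
On the fibre, $t$ is a non-zero constant multiple of $\xi$. So this integral is
non-zero by the Bochner--Martinelli formula, a contradiction.
\end{proof}

\subsection{The range of degrees and the Levi condition}

Both remaining examples come from topological classes near a submanifold of
$\PP^n$. That such classes are not annihilated by polynomials is familiar from
the theory of local cohomology \cite{Og73}, and differentiating the annihilator
is a standard $D$-module argument; compare \cite{Ly93}.

\begin{prop}\label{prop:tube}
Let $1\le\ell\le n-1$, and let $Y\subsetneq\PP^n$ be a compact complex
submanifold with $H^\ell(Y,\cO_Y)\neq0$. Let $U$ be a tubular neighborhood of
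$Y$, let $K\Subset U$ be a smooth domain containing $Y$, and put
$M=\PP^n\setminus\ov K$. Then there is a $\db_b$-closed
$\sigma\in\Omega^{0,\ell}(bM)$ such that $P\sigma$ does not extend for any
non-zero homogeneous polynomial $P$.
\end{prop}

\begin{proof}
Take a non-zero harmonic $(0,\ell)$-form on $Y$. It is $d$-closed, since $Y$ is
K\"ahler. Let $\gamma$ be its pull-back to $U$ by a smooth retraction, and let
$\eta=\gamma^{0,\ell}$. Then $\db\eta=0$. The class $[\eta]\in H^\ell(K,\cO)$ is
non-zero, because its restriction to $Y$ is non-zero. Put $\sigma=\eta|_{bM}$.

Suppose that $P\sigma$ has an extension $S$, with $P\ne0$ of degree $k$. The form
equal to $S$ on $M$ and to $P\eta$ on $K$ is a $\db$-closed current on $\PP^n$,
because the tangential boundary values agree. Since $H^\ell(\PP^n,\cO(k))=0$, we
get $P[\eta]=0$ in $H^\ell(K,\cO(k))$.

Let $\widetilde K\subset\C^{n+1}\setminus\{0\}$ be the cone over $K$, and let
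$\widetilde\gamma$, $\widetilde\eta$ be the pull-backs of $\gamma$, $\eta$. Then
$P[\widetilde\eta]=0$ in $H^\ell(\widetilde K,\cO)$. The operators
$\partial_a=\partial/\partial z_a$ act on this group and satisfy the Leibniz
rule. From $d\widetilde\gamma=0$ we get
$\partial\widetilde\eta+\db\widetilde\gamma^{1,\ell-1}=0$. Contraction with
$\partial/\partial z_a$ gives
\[
\partial_a\widetilde\eta
=\db\big(\iota_{\partial/\partial z_a}\widetilde\gamma^{1,\ell-1}\big),
\]
so that $\partial_a[\widetilde\eta]=0$. Hence the annihilator of
$[\widetilde\eta]$ in $\C[z_0,\dots,z_n]$ is stable under all $\partial_a$. It
contains $P\neq0$, so it contains a non-zero constant, and $[\widetilde\eta]=0$.

On the other hand, $\widetilde K\to K$ is a $\C^*$-bundle, so the higher direct
images of $\cO_{\widetilde K}$ vanish. Averaging over the circle action shows
that $\cO_K$ is a direct summand of the direct image. Therefore
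$H^\ell(K,\cO)\to H^\ell(\widetilde K,\cO)$ is injective. This contradicts
$[\eta]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b) and (c)]
We take $E$ trivial. Sections of line bundles on $\PP^n$ are homogeneous
polynomials.

(b) It suffices to treat $q=\ell+1$, since Levi $(\ell+1)$-concavity implies Levi
$q$-concavity for all larger $q$. If $\ell=0$, let $M$ be the complement of a
closed ball in $\C^n\subset\PP^n$, and let $\sigma=e^{z_1}$. An extension of
$P\sigma$ would glue with $Pe^{z_1}$ to a global section of $\cO(\deg P)$. Then
$e^{z_1}$ would be rational, which is absurd.

If $1\le\ell\le n-2$, let $Y$ be a smooth hypersurface of degree $\ell+2$ in a
linear subspace $\PP^{\ell+1}\subset\PP^n$. Then $H^\ell(Y,\cO_Y)\simeq\C$. Let
$f$ be the squared Fubini--Study distance to $Y$. Near $Y$, the function $f$ is
smooth and its complex Hessian has at least $n-\ell$ positive eigenvalues. For
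$K=\{f<\varepsilon\}$ with $\varepsilon$ small, the Levi form of
$M=\PP^n\setminus\ov K$ thus has at least $n-\ell-1$ negative eigenvalues. Apply
Proposition \ref{prop:tube}.

(c) Let $Y$ be an abelian variety of dimension $\ell+1$, embedded in $\PP^n$.
This is possible because $n\ge2\dim Y+1$, and we have $H^\ell(Y,\cO_Y)\ne0$. By a
theorem of Barth \cite{Ba70}, $\PP^n\setminus Y$ has a smooth exhaustion function
whose complex Hessian has at least $\dim Y+1$ positive eigenvalues outside a
compact set. Let $M$ be its sublevel set for a large regular value. The Levi form
of $M$ has at least $\ell+1$ positive eigenvalues, so $Z(n-\ell-1)$ holds. The
complement of $M$ lies in a tubular neighborhood of $Y$, and Proposition
\ref{prop:tube} applies again.
\end{proof}

\end{document}
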